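\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mytheorem}{Theorem}

\def\QQ{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\X{\mathcal X}
\def\T{\mathcal T}
\def\G{\mathcal G}
\def\mcg{\mathcal{MCG}}
\def\ml{\mathcal{ML}}
\def\pml{\mathcal{PML}}
\def\vol{\mathrm{vol}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{Length relations on mapping class orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for the purposes of Diophantine approximation, a mapping
class orbit in Teichm\"uller space behaves like the set of points of an
algebraic curve. Heights along it are computed by counting poles on
Fenchel--Nielsen twist orbits, and Roth's theorem holds with exponent $2$.
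We deduce that on any hyperbolic one holed torus, with finitely many
exceptions, simple geodesics with bounded intersection numbers have
rationally independent lengths. On a closed surface of any genus the
exceptions in an orbit accumulate only on a closed null set of laminations.
\end{abstract}

\noindent{\bf Conventions:}
\begin{enumerate}
\item $M$ is either a closed oriented surface of genus at least $2$, or a
one holed torus with fixed boundary length $l_\delta\ge0$. On the torus,
geodesics are taken to be simple and non-peripheral.
\item The mapping class group $\mcg$ acts so that
$l_\gamma(g^{-1}x)=l_{g\gamma}(x)$. For a finite set of curves $\Sigma$,
both $l_\Sigma$ and $i(\Sigma,\cdot)$ denote sums over $\Sigma$.
\item $t_\gamma$ is the trace of $\gamma$, so that
$|t_\gamma|=2\cosh(l_\gamma/2)$. A hyperbolic structure is {\em algebraic}
if its traces are. The absolute logarithmic Weil height is written $h$.
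\end{enumerate}

\section{Introduction}

In \cite{mcshane} McShane moves a configuration of geodesics by $\mcg$ and
sums a function of its lengths over the orbit. By grouping the terms along
Dehn twists and applying Wolpert's formula he proves that, on a one holed
torus,
$$\sum_\gamma\arctan\left(\frac{\cosh(l_\delta/4)}{\sinh(l_\gamma/2)}\right)
=\frac{3\pi}{2}.$$
This relation involves infinitely many geodesics and holds everywhere on
Teichm\"uller space. We study relations that involve finitely many
geodesics and hold at individual points of the orbit.

\begin{center}{\bf Two questions}\end{center}

\noindent{\bf Question 1:} Fix $x$ and closed geodesics
$\gamma_1,\dots,\gamma_k$. For which $g\in\mcg$ is there a relation
$$a_1l_{g\gamma_1}(x)+\dots+a_kl_{g\gamma_k}(x)=0,
\qquad a\in\ZZ^k\setminus\{0\}\,?$$
The simplest relation, equality of two lengths, is the subject of the
Markoff uniqueness conjecture and of Schmutz's extension of it (see
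\cite{mp}). Here the coefficients may depend on $g$. The orbit must
therefore avoid a dense union of hypersurfaces.

\noindent{\bf Question 2:} Which theorems on the rational points of a curve
remain true for an orbit? For the modular torus the orbit is the set of
Markoff triples. Corvaja and Zannier \cite{czMarkov} proved that the
greatest prime factor of the product of two entries of a triple tends to
infinity. One would like a principle of this kind for arbitrary polynomials
in the traces and in every genus.

\begin{center}{\bf A curve over a small base}\end{center}

The idea is as follows. Twisting about a simple geodesic $w$ fibres the
character variety $\X$ by curves isomorphic to $\CC^*$. The coordinates on
the base are the traces of curves disjoint from $w$. Suppose that, at a
point of the orbit, these curves are much shorter than those which cross
$w$. Then the point lies on a curve whose coefficients have negligible
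height. On a curve, heights are proportional to degrees. So they should be
invariant under Galois conjugation of algebraic functions. Such a
conjugation changes the signs of some of the $l_{\gamma_j}$, and a linear
relation cannot survive enough changes of sign.

The difficulty is that $w$ must vary, and that the functions under study
have unbounded degree on the fibres. We obtain the required uniformity from
Siu's inequality for volumes of divisors.

\begin{center}{\bf Statement of results}\end{center}

\begin{mytheorem}\label{torus}
Let $x$ be any hyperbolic one holed or once punctured torus and let
$N\ge1$. With finitely many exceptions, every set of simple closed
geodesics meeting pairwise at most $N$ times has lengths linearly
independent over $\QQ$.
\end{mytheorem}

For instance, take the Markoff numbers $m$ labelling a ball of fixed radius
in the Markoff tree. For all but finitely many balls the units
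$(3m+\sqrt{9m^2-4})/2$ are multiplicatively independent.

In section 4 we define a set $\G\subset\pml$ of full Thurston measure,
depending only on the topology of $M$. For the torus it is the set of all
irrational laminations.

\begin{mytheorem}\label{closed}
Let $x$ be any closed hyperbolic surface. Let $\gamma_1,\dots,\gamma_k$ be
closed geodesics, not necessarily simple, such that no ratio
$l_{\gamma_i}/l_{\gamma_j}$ with $i\neq j$ is constant on Teichm\"uller
space. If $g_n^{-1}x\to\lambda\in\G$, then the lengths
$l_{g_n\gamma_j}(x)$ are linearly independent over $\QQ$ for all large $n$.

Hence the points of the orbit at which a relation holds accumulate only on
a closed subset of $\pml$ of measure zero.
\end{mytheorem}

The hypothesis is necessary, since a constant ratio equals a ratio of
intersection numbers and so is rational. When $x$ is algebraic, Baker's
theorem improves both results to independence over $\Qb$.

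Both theorems come from a formula for heights. Let $Y\to\X$ be a
generically finite dominant map of irreducible varieties over $\Qb$, and
let $f\in\Qb(Y)^*$. Count the poles of $f$ on the completed preimage of a
general twist orbit about $w$, and divide by the degree of $Y\to\X$. Call
the result $n_w(f)$.

\begin{mytheorem}\label{heights}
For each $\lambda\in\G$ there are simple closed curves $w_s$ with the
following property. Let $x$ be algebraic, let $x_n=g_n^{-1}x\to\lambda$,
and let $y_n\in Y(\Qb)$ be any point over $x_n$. Then for every
$f\in\Qb(Y)^*$ and every closed geodesic $\gamma$,
$$\lim_{n\to\infty}\frac{h(f(y_n))}{h(t_\gamma(x_n))}
=\lim_{s\to\infty}\frac{n_{w_s}(f)}{2\,i(\gamma,w_s)}.$$
\end{mytheorem}

In section 7 we prove Roth's theorem along these sequences, for arbitrary
divisors. It gives the following answer to Question 2. For a finite set $S$
of places of a number field $K$, write
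$h_S(t)=\sum_{v\in S}\log^+\|1/t\|_v$, normalised so that the sum over all
places is $h(t)$. If $t$ is a non-zero rational integer, this is the
logarithm of the part of $t$ composed of primes in $S$.

\begin{mytheorem}\label{defect}
Let $x$ have traces in $K$ and let $x_n=g_n^{-1}x\to\lambda\in\G$. Let
$f_1,\dots,f_k$ be non-constant regular functions on $\X$, defined over
$K$, no two of which vanish on a common hypersurface. Then for every finite
$S$,
$$\limsup_{n\to\infty}\ \sum_{j=1}^k\frac{h_S(f_j(x_n))}{h(f_j(x_n))}\le1.$$
In particular, for large $n$ at most one of the $f_j(x_n)$ is an $S$-unit.
\end{mytheorem}

\begin{center}{\bf Earlier work and limitations}\end{center}

On a curve, the proportionality of heights and degrees is classical (see
\cite{bombieri}). Bombieri, Masser and Zannier \cite{bmz} bounded the
heights of multiplicatively dependent points on a curve, and Lemma
\ref{norm} is an analogue of their result. The use of Siu's inequality to
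compare heights uniformly appears in Habegger \cite{habegger}. In dimension
two our lemma on heights is a form of the Hodge index theorem. It is
related to the isotropic classes of \cite{bfj} and the boundary heights of
\cite{ft}. The filtration argument of section 7 is due to Corvaja and
Zannier \cite{czSiegel}, in the form given by Ru and Vojta \cite{rv}. Whang
\cite{whang} studied integral points on curves in $\X$.

For the orbit of a single map, Matsuzawa \cite{matsuzawa} bounds greatest
common divisors using dynamical degrees. Bell, Chen and Hossain \cite{bch}
describe $S$-unit values up to a set of density zero. Mello and Yasufuku
\cite{my} treat multiplicative dependence in higher dimension under
integrality hypotheses. To our knowledge the four theorems above are new.

Question 1 is not settled in full. The bound $N$ is essential to our proof
of Theorem \ref{torus}, so we do not obtain the uniqueness conjecture. In
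higher genus a null set of directions is left untreated. We give no bound
for the exceptions.

\section{Traces and twist orbits}

For closed $M$, let $\X$ be the $\mathrm{SL}_2$ character variety. It is
irreducible and normal \cite{simpson,bs}. For the torus, let $\X$ be the
normal cubic surface
$$x_1^2+x_2^2+x_3^2-x_1x_2x_3=2-2\cosh(l_\delta/2).$$
Put $d=\dim\X$. Hyperbolic structures lift to finitely many copies of
Teichm\"uller space in $\X(\RR)$, each of them Zariski dense. On passing to
a subsequence we may suppose that a given sequence lies in one copy $\T$.
For the torus we take the copy on which all simple traces are positive.

\noindent{\bf Heights of traces:} Choose standard generators
$A_1,A_2,\dots$ of $\pi_1(M)$. Let $\Sigma$ be the set of products
$A_{i_1}\cdots A_{i_r}$ with $i_1<\dots<i_r$. We have $i(\Sigma,\nu)>0$ for
every non-zero $\nu\in\ml$.

\begin{lemma}\label{words}
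If $\gamma$ has word length $R$, then $t_\gamma$ is a polynomial of degree
$O(R)$ in the $t_\sigma$, $\sigma\in\Sigma$. Its coefficients are integers
whose absolute values have sum $e^{O(R)}$.
\end{lemma}

\noindent{\em Proof:} In $\mathrm{SL}_2$ one has $A+A^{-1}=t_A$ and
$AB+BA=t_AB+t_BA+t_{AB}-t_At_B$. So the $\ZZ[t_\sigma]$-module spanned by
$1$ and $\Sigma$ is stable under each $A_i^{\pm1}$. Each of these acts on
the spanning set by a fixed matrix of polynomials. Multiply $R$ such
matrices and take the trace. $\Box$

\medskip
Word length is comparable to geodesic length for the curves we consider.
So if $x$ is algebraic, there is a constant $C=C(x)$ with
\begin{equation}\label{compare}
C^{-1}l_\gamma(x)\le h(t_\gamma(x))\le C\,l_\gamma(x).
\end{equation}
The upper bound comes from the lemma, and the lower bound from the real
place defining $x$.

\noindent{\bf Dominant terms:} By the trace relation, every regular
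function on $\X$ is a finite sum $f=\sum c_mt_m$. Here $m$ runs over simple
multicurves, the empty one included, and $t_m$ is the product of the traces
of the components.

Following \cite{ms}, call $\nu\in\ml$ {\em strict} if the numbers
$i(m,\nu)$ are pairwise distinct. Almost every lamination on a closed
surface is strict \cite{ms}, and so is every irrational lamination on the
torus. Suppose that $\nu$ is strict, that $x_n\in\T$, and that
$l_\gamma(x_n)/L_n\to i(\gamma,\nu)$ for all $\gamma$, where
$L_n\to\infty$. For $f\ne0$ a single term dominates, and
\begin{equation}\label{dominant}
2\log|f(x_n)|/L_n\to\max_{c_m\ne0}i(m,\nu).
\end{equation}
In particular $(x_n)$ is {\em generic}: a proper subvariety contains $x_n$
for only finitely many $n$.

\noindent{\bf Twist orbits:} Let $w$ be simple and non-separating. Let
$\Sigma_w$ be a finite set of curves in $M\setminus w$ whose traces
generate all traces of $M\setminus w$. For the torus take
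$\Sigma_w=\{w\}$.

A general fibre $C_w$ of the map $(t_\sigma)_{\sigma\in\Sigma_w}$ is a
complex Fenchel--Nielsen twist orbit. Indeed the representation of
$M\setminus w$ is fixed, and the gluing varies in the centraliser $\CC^*$
of $w$. On $C_w$ the function $t_\gamma$ is a Laurent polynomial in
$u=e^{\tau/2}$, where $\tau$ is the twist. It has a pole of order
$i(\gamma,w)$ at each end. This is because
$l_\gamma/|\tau|\to i(\gamma,w)$ as $\tau\to\pm\infty$ on the Zariski dense
set $\T$.

\section{Narrow sequences}

Let $V$ be an irreducible variety of dimension $d\geq1$ over $\Qb$. A {\em
divisor} will mean a $\QQ$-Cartier divisor on some smooth projective
birational model of $V$, identified with its pullbacks to higher models.
Write $D\le D'$ if $D'-D$ is pseudo-effective.

For rational functions $f_1,\dots,f_r$, let $P(f_1,\dots,f_r)$ be the
pullback of the hyperplane at infinity by $(1:f_1:\dots:f_r)$. It is nef
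and effective, and its height is $h(1:f_1:\dots:f_r)+O(1)$.

Fix a big and nef divisor $H$, and a generic sequence $(x_n)$ with
$h_H(x_n)\to\infty$. The height of a big divisor is bounded below outside a
proper subvariety, and $bH\pm D$ is big for large $b$. So
$h_D(x_n)/h_H(x_n)$ is bounded for each $D$. There are countably many
divisors, so after passing to a subsequence
$$\wt D=\lim_{n\to\infty}h_D(x_n)/h_H(x_n)$$
exists for all $D$. It is linear in $D$ and non-negative for $D\ge0$.

\noindent{\bf Definition:} The sequence is {\em narrow} if there are a
constant $C$ and nef divisors $G_s,F_s$, $s\ge1$, such that:
\begin{enumerate}
\item $H\le G_s$, $\ \wt{G_s}\le C$ and $\wt{F_s}\to0$;
\item $F_s^d=0$ and $\mu_s:=G_sF_s^{d-1}>0$;
\item $G_s^jF_s^{d-j}\le C\mu_s$ for $1\le j\le d$.
\end{enumerate}
Put $\rho_s(D)=DF_s^{d-1}/\mu_s$. On a curve every such sequence is narrow,
with $G_s=H$ and $F_s=0$.

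\begin{lemma}\label{volume}
For each $b$ there is $C_b$ such that, if $A,B\le bG_s$ are nef and
$a\ge1$, then
$$\vol(aF_s+A-B)\ge d\,a^{d-1}\mu_s\bigl(\rho_s(A-B)-C_b/a\bigr).$$
\end{lemma}

\noindent{\em Proof:} Siu's inequality \cite[Theorem 2.2.15 and Example
2.2.33]{laz} says that $\vol(Q-B)\ge Q^d-d\,Q^{d-1}B$ for nef $Q$ and $B$.
Take $Q=aF_s+A$ and expand. The terms with exactly one factor from $A,B$
give $d\,a^{d-1}\mu_s\rho_s(A-B)$. An intersection number of nef classes is
monotone in each factor. So a term with $j\ge2$ factors from $A,B$ is at
most a constant times $a^{d-j}b^jG_s^jF_s^{d-j}=O(a^{d-2}\mu_s)$. $\Box$

\begin{lemma}\label{formula}
For a narrow sequence and any divisor $D$,
$$\wt D=\lim_{s\to\infty}\wt{G_s}\rho_s(D)
=\lim_{s\to\infty}\frac{DF_s^{d-1}}{HF_s^{d-1}}.$$
\end{lemma}

\noindent{\em Proof:} Write $D$ as a difference of two nef divisors, each
$\le bH$. Then $|\rho_s(D)|\le b$. Fix $0<\eta<1$ and choose a rational
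number $c_s$ between $\rho_s(D)-2\eta$ and $\rho_s(D)-\eta$.

The divisor $D-c_sG_s$ is a difference of nef divisors, each
$\le(2b+2)G_s$, and $\rho_s(D-c_sG_s)\ge\eta$. By Lemma \ref{volume} there
is an integer $a$, {\em independent of $s$}, such that $aF_s+D-c_sG_s$ is
big. Hence
$$\wt D\ge\wt{G_s}\rho_s(D)-2C\eta-a\wt{F_s}.$$
Let $s\to\infty$ and then $\eta\to0$, and repeat with $-D$. This gives the
first equality. Dividing by the case $D=H$ gives the second. $\Box$

\medskip
\noindent{\em Observation:} Let $Y\to V$ be generically finite and
dominant, with $Y$ irreducible, and let $y_n$ lie over $x_n$. After passing
to a subsequence, $(y_n)$ is narrow for the pullbacks of $H,G_s,F_s$. These
pullbacks are fixed by every automorphism $\sigma$ of $\Qb(Y)$ over
$\Qb(V)$. Lemma \ref{formula} on $Y$ therefore gives
\begin{equation}\label{galois}
\wt{P(\sigma f)}=\wt{P(f)},\qquad f\in\Qb(Y)^*.
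\end{equation}

\begin{lemma}\label{norm}
In this situation, let $\Gamma$ be a group of automorphisms of $\Qb(Y)$
over $\Qb(V)$. Let $f_1,\dots,f_k$ satisfy $\wt{P(f_j)}>0$ and
$\sigma f_j=f_j^{\chi_j(\sigma)}$, where the $\chi_j:\Gamma\to\{\pm1\}$ are
distinct characters. Then there is $c>0$ such that, for all large $n$ and
all $a\in\QQ^k$,
$$h\Bigl(\prod_jf_j(y_n)^{a_j}\Bigr)\ge c\,\max_j|a_j|\;h_H(x_n).$$
\end{lemma}

\noindent{\em Proof:} The left side, divided by $h_H(x_n)$, extends to a
seminorm $\|a\|_n$ on $\RR^k$. These seminorms are uniformly Lipschitz, and
on $\ZZ^k$ they converge to $\wt{P(\prod f_j^{a_j})}$. So they converge to
a seminorm $\|\cdot\|$, uniformly on the unit sphere.

By (\ref{galois}) the limit is invariant under
$a\mapsto\sigma a=(\chi_j(\sigma)a_j)_j$. Orthogonality of characters gives
$$a_je_j=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\chi_j(\sigma)\,\sigma a,$$
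and hence $\|a\|\ge|a_j|\wt{P(f_j)}$ for each $j$. So the limit is a norm,
and the lemma follows from the uniform convergence. $\Box$

\section{Orbits are narrow}

For a finite set of curves $\Sigma'$, write $P(\Sigma')$ for the divisor
attached to their traces. Take $H=P(\Sigma)$.

Let $x$ be algebraic and let $x_n=g_n^{-1}x\to\lambda$ be generic.
Normalise $\lambda$ by $i(\Sigma,\lambda)=1$. Applying (\ref{compare}) to
the curves $g_n\gamma$ gives a constant $C=C(x)$ such that
\begin{equation}\label{size}
\wt{P(\Sigma')}\le C\,i(\Sigma',\lambda),\qquad
\wt{P(t_\gamma)}\ge C^{-1}i(\gamma,\lambda)
\end{equation}
for all $\Sigma'$ and $\gamma$.

The map defining $P(\Sigma_w)$ has image of dimension $d-1$ and general
fibre $C_w$. So $P(\Sigma_w)^d=0$, and $P(\Sigma_w)^{d-1}$ is a positive
multiple of the class of the closure of $C_w$.

\begin{center}{\bf The torus}\end{center}

Choose simple curves $w_s$ with $i(w_s,\lambda)\to0$. If $\lambda$ is
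irrational, take the convergents of its slope. If $\lambda$ is a curve,
take $w_s=\lambda$. Put $G_s=H$ and $F_s=P(t_{w_s})$. Then $\wt{F_s}\to0$
by (\ref{size}). Condition 3 holds because $\mu_s$ is a positive integer
and $H^2$ is fixed. So the sequence is narrow for every $\lambda$.

\begin{center}{\bf Closed surfaces}\end{center}

Fix a non-separating simple curve $w$. Let $\G$ be the set of $\lambda$
such that:
\begin{itemize}
\item[(a)] $i(\lambda,\nu)=0$ only if $\nu$ is a multiple of $\lambda$;
\item[(b)] $\lambda$ is strict;
\item[(c)] there are $k_s\in\mcg$ and positive integers $R_s$ such that
$R_s\,k_s^{-1}\lambda$ converges in $\ml$ to a multiple of $w$, and each
$t_{k_s^{-1}\sigma}$, $\sigma\in\Sigma$, is a polynomial of degree at most
$R_s$ in the traces of $\Sigma$.
\end{itemize}

\begin{lemma}
$\G$ has full measure.
\end{lemma}

\noindent{\em Proof:} Almost every lamination is filling and uniquely
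ergodic \cite{masur}, which gives (a). We recalled (b) in section 2.

The Teichm\"uller flow is ergodic \cite{masur,veech}. So almost every
$\lambda$ is, up to scale, the vertical lamination of a unit area quadratic
differential $q$ whose forward orbit $q_\tau$ is dense modulo $\mcg$. We
orient the flow so that $q_\tau$ has vertical lamination $e^\tau\lambda$.
Choose $\tau_s\to\infty$ and $k_s$ such that $k_s^{-1}q_{\tau_s}$ converges
to a differential whose vertical lamination is a multiple of $w$. Then
$e^{\tau_s}k_s^{-1}\lambda$ converges to that multiple.

Extremal lengths grow by a factor of at most $e^{2\tau}$ along the flow. So
the curves of $\Sigma$ have hyperbolic length $O(e^{\tau_s})$ on the
surface underlying $q_{\tau_s}$. The surfaces underlying
$k_s^{-1}q_{\tau_s}$ stay in a compact set. Hence the curves of
$k_s^{-1}\Sigma$ have word length $O(e^{\tau_s})$. By Lemma \ref{words},
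(c) holds with $R_s=\lceil C'e^{\tau_s}\rceil$ for a suitable $C'$. $\Box$

\medskip
For $\lambda\in\G$ the sequence $(x_n)$ is generic, by (b). Put
$$w_s=k_sw,\qquad G_s=R_s\,P(k_s\Sigma),\qquad F_s=R_s\,P(k_s\Sigma_w).$$
By (c), each $t_\sigma$ has degree at most $R_s$ in the traces of
$k_s\Sigma$. So $H\le G_s$. By (\ref{size}),
$$\wt{G_s}\le C\,i(\Sigma,R_sk_s^{-1}\lambda)=O(1),\qquad
\wt{F_s}\le C\,i(\Sigma_w,R_sk_s^{-1}\lambda)\to0.$$
The pair $(G_s,F_s)$ is obtained from the fixed pair
$(P(\Sigma),P(\Sigma_w))$ by an automorphism of $\X$ and a common scaling.
Conditions 2 and 3 are unchanged by these operations. So the sequence is
narrow.

\medskip
\noindent{\em Proof of theorem \ref{heights}:} Apply Lemma \ref{formula} on
$Y$ to $P(f)$ and to $P(t_\gamma)$, and divide. This is allowed because
$\wt{P(t_\gamma)}>0$ by (\ref{size}). The quotient of the two intersection
numbers is $n_{w_s}(f)/2i(\gamma,w_s)$. It does not depend on the
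subsequence chosen in section 3, so the full limit in $n$ exists. $\Box$

\medskip
\noindent{\bf Remark:} The curves $w_s$ converge to $\lambda$ in $\pml$.
Indeed Lemma \ref{formula} gives
$$i(\gamma,w_s)\big/\max_{\sigma\in\Sigma}i(\sigma,w_s)\to
\wt{P(t_\gamma)}\le C\,i(\gamma,\lambda).$$
So every limit point of the $w_s$ has zero intersection with $\lambda$.

\section{Square roots of discriminants}

The function $e^{l_\gamma/2}$ is obtained by adjoining a square root of
$\Delta_\gamma=t_\gamma^2-4$. To apply Lemma \ref{norm} we must know that
different geodesics give different extensions.

We use the following remark twice. Suppose that $\Delta_\alpha\Delta_\beta$
is the square of a rational function on $\X$. By normality that function is
regular. On the connected set $\T$ it equals
$\pm4\sinh(l_\alpha/2)\sinh(l_\beta/2)$. The addition formula then shows
that, for all positive integers $p,q$,
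\begin{equation}\label{fpq}
f_{p,q}=2\cosh\bigl((p\,l_\alpha-q\,l_\beta)/2\bigr)
\end{equation}
is the restriction of a regular function. The same holds with $\X$ and $\T$
replaced by a complex twist orbit and its real twist line.

\begin{lemma}\label{squares}
Let $M$ be closed. If $\Delta_\alpha\Delta_\beta$ is a square in $\CC(\X)$,
then $l_\alpha/l_\beta$ is constant on $\T$.
\end{lemma}

\noindent{\em Proof:} Write $f_{p,q}=\sum c_mt_m$. By (\ref{dominant}) and
(\ref{fpq}),
$$|p\,i(\alpha,\nu)-q\,i(\beta,\nu)|=\max_{c_m\ne0}i(m,\nu)$$
for strict $\nu$, and hence for all $\nu$ by continuity.

Suppose that a non-empty $m$ occurs, and let $c$ be one of its components.
The set $\{\nu:i(c,\nu)>0\}$ is connected and dense, as one sees in
Dehn--Thurston coordinates. The function
$p\,i(\alpha,\cdot)-q\,i(\beta,\cdot)$ has no zero on this set, so it does
not change sign on $\ml$. If no non-empty $m$ occurs, the function vanishes
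identically.

Since this holds for all $p,q$, the functions $i(\alpha,\cdot)$ and
$i(\beta,\cdot)$ are proportional. Evaluating on a simple curve shows that
the factor is rational. For the corresponding $p,q$ the function
$f=f_{p,q}$ is constant. It satisfies
$$f^2-ABf+A^2+B^2-4=0,\qquad A=\pm t_{\alpha^p},\quad B=\pm t_{\beta^q},$$
on $\T$, and so on $\X$. At the trivial character this gives $f=\pm2$.
Hence $p\,l_\alpha=q\,l_\beta$ on $\T$. $\Box$

\medskip
Now let $M$ be the torus. On the twist orbit about $w$ through a point of
$\T$, we may represent $w$ and a curve $\beta$ meeting it once by
$$A=\begin{pmatrix}\epsilon&0\\0&\epsilon^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}\cosh l&\sinh l\\ \sinh l&\cosh l\end{pmatrix}
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.$$
Here $\epsilon=e^{l_w/2}$ and $\sinh l\,\sinh(l_w/2)=\cosh(l_\delta/4)$, as
in \cite[section 7]{mcshane}. The real twist line is $u>0$.

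\begin{lemma}\label{conic}
Let $\gamma,\gamma',w$ be distinct simple geodesics. On this twist orbit,
neither $\Delta_\gamma$ nor $\Delta_\gamma\Delta_{\gamma'}$ is a square in
$\CC(u)$.
\end{lemma}

\noindent{\em Proof:} The curve $\gamma$ is represented by a word
$BA^{n_1}\cdots BA^{n_q}$, where $q=i(\gamma,w)$. It is determined by its
slope $r/q$, where $r=\sum n_i$. The extreme terms of $t_\gamma$ are
$(\cosh l)^q(u^q\epsilon^r)^{\pm1}$. So, as $\log u\to\pm\infty$,
$$l_\gamma/2q=\log\cosh l\pm\bigl(\log u+(r/q)\log\epsilon\bigr)+o(1).$$
If $\Delta_\gamma$ were a square, then $e^{l_\gamma/2}$ would be a unit of
$\CC[u,u^{-1}]$, that is, a monomial. But it tends to infinity at both
ends.

Let $q'=i(\gamma',w)$. If $\Delta_\gamma\Delta_{\gamma'}$ were a square,
then $\cosh((q'l_\gamma-q\,l_{\gamma'})/2)$ would be a Laurent polynomial.
It is bounded for $u>0$, so it would be constant. But
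$q'l_\gamma-q\,l_{\gamma'}$ has non-zero limits of opposite signs at the
two ends, and therefore vanishes somewhere. $\Box$

\medskip
By restriction to a general twist orbit, these functions are not squares in
$\CC(\X)(\epsilon)$ either.

\section{Relations between lengths}

\noindent{\bf Reduction to algebraic structures:} Let $\xi_j^{\pm1}$ be the
eigenvalues of $g\gamma_j$. The product
$$\prod_{\pm}\Bigl(\prod_j\xi_j^{\pm2a_j}-1\Bigr),$$
taken over all choices of signs, is a polynomial in the traces with integer
coefficients. At a hyperbolic structure it vanishes exactly when
$\sum\pm a_jl_{g\gamma_j}=0$ for some choice of signs.

By Tarski's principle there is an algebraic hyperbolic structure $x'$ whose
traces satisfy every polynomial relation over $\QQ$ satisfied by those of
$x$. For closed $M$, specialise the matrix entries to nearby real algebraic
numbers, and use the openness of the Fuchsian representations. For the
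torus, specialise $x_1,x_2,x_3$ subject to $x_i>2$ and
$x_1^2+x_2^2+x_3^2\le x_1x_2x_3$. The boundary length may change.

Lengths that are dependent at $x$ are then dependent at $x'$. In the closed
case, lengths at $x$ and $x'$ are uniformly comparable. So, by (a),
$g_n^{-1}x'\to\lambda$ whenever $g_n^{-1}x\to\lambda\in\G$. In both
theorems we may therefore assume that $x$ is algebraic.

\medskip
\noindent{\em Proof of theorem \ref{closed}:} Suppose that a relation holds
at $x_n=g_n^{-1}x$ for all $n$ in a subsequence. Put
$f_j=e^{l_{\gamma_j}/2}$, and let $Y$ be the Zariski closure of the graph
of $(f_1,\dots,f_k)$ over $\T$. It is an irreducible finite cover of $\X$
defined over $\Qb$. The graph provides points $y_n$ over $x_n$.

The field $\Qb(Y)$ is generated over $\Qb(\X)$ by the square roots of the
$\Delta_{\gamma_j}$. Its Galois group acts by
$\sigma f_j=f_j^{\chi_j(\sigma)}$, and the characters $\chi_j$ are distinct
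by Lemma \ref{squares}. Since $f_j+f_j^{-1}=\pm t_{\gamma_j}$, we have
$\wt{P(f_j)}>0$ by (\ref{size}).

The sequence is narrow by section 4, so Lemma \ref{norm} applies. For large
$n$ in the subsequence, $\prod f_j(y_n)^{a_j}$ has positive height for
every $a\ne0$. So it is not $1$, a contradiction. $\Box$

\medskip
\noindent{\em Proof of theorem \ref{torus}:} The sets in question fall into
finitely many $\mcg$ orbits. If the theorem fails, there are therefore
distinct simple curves $\gamma_1,\dots,\gamma_k$ and distinct $g_n$ such
that the $l_{\gamma_j}$ are dependent at every $x_n=g_n^{-1}x$. We may
assume that $x_n\to\lambda\in\pml$.

If $\lambda$ is irrational, repeat the preceding proof. Use Lemma
\ref{conic}, for any $w$ not in the list, in place of Lemma \ref{squares}.

Suppose now that $\lambda$ is a curve $w$.

\noindent{\em Step one: narrowness.} Pass to a subsequence that is generic
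in an irreducible subvariety $V\subset\X$ of positive dimension. If
$V=\X$, the sequence is narrow by section 4. If $V$ is a curve, it is
narrow automatically. In that case $h(t_w(x_n))=o(h_H(x_n))$ by
(\ref{compare}), so $t_w$ is constant on $V$ by Lemma \ref{formula}. Thus
$V$ is a twist orbit about $w$.

Let $Y$ be the Zariski closure of the graph of $\epsilon=e^{l_w/2}$ and the
$f_j$ over $V\cap\T$. Let $\Gamma$ be the Galois group of $\Qb(Y)$ over
$\Qb(V)(\epsilon)$. By Lemma \ref{conic}, the characters $\chi_j$ with
$\gamma_j\ne w$ are distinct and non-trivial. For these $j$ we have
$\wt{P(f_j)}>0$, by (\ref{compare}). If $w$ is not in the list, Lemma
\ref{norm} finishes the proof.

\noindent{\em Step two: the short curve.} Suppose that $\gamma_1=w$. The
height of $f_1=\epsilon$ is negligible, so we replace it by a twist
coordinate. Let $\beta_r$ be the simple curve represented by $BA^r$. Put
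$$z=t_{\beta_1}-\epsilon^{-1}t_{\beta_0}
=(\epsilon-\epsilon^{-1})\,u\cosh l,
\quad\mbox{so that}\quad
z\epsilon^r=t_{\beta_{r+1}}-\epsilon^{-1}t_{\beta_r}.$$
The function $z$ is fixed by $\Gamma$. It is non-constant on twist orbits
about $w$, so $\wt{P(z)}>0$ by Lemma \ref{formula}. Hence Lemma \ref{norm}
applies to $z,f_2,\dots,f_k$.

Choose $r_n\in\ZZ$ with $1\le u\epsilon^{r_n}\le\epsilon$ at $x_n$. The
length $l_w(x_n)$ is at least the systole of $x$, so $l$ is bounded. The
curves $\beta_{r_n}$ and $\beta_{r_n+1}$ therefore have length
$O(l_w(x_n))$ at $x_n$. By (\ref{compare}),
$$h\bigl((z\epsilon^{r_n})(y_n)\bigr)=O(l_w(x_n))=o(h_H(x_n)).$$
In particular $r_n\ne0$ for large $n$.

Let $\epsilon^{a_1}\prod_{j\ge2}f_j^{a_j}=1$ be the relation at $y_n$, and
put $b=-a_1/r_n$. Then at $y_n$
$$z^b\prod_{j\ge2}f_j^{a_j}=(z\epsilon^{r_n})^b.$$
The right side has height $|b|\,o(h_H(x_n))$, while
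$(b,a_2,\dots,a_k)\ne0$. This contradicts Lemma \ref{norm}. $\Box$

\section{Roth's theorem on an orbit}

Let $h_{D,v}$ denote a local height of $D$ at the place $v$. If $D$ is
effective, $h_{D,v}$ is bounded below and measures $v$-adic closeness to
$D$. For the projective line the next statement is the theorem of Roth and
Ridout.

\begin{theorem}\label{roth}
Let $(x_n)$ be a narrow sequence of points defined over a number field $K$.
Let $S$ be a finite set of places of $K$. For each $v\in S$, let $D_v$ be
an effective Cartier divisor over $K$ with $\wt{D_v}>0$. Then
$$\limsup_{n\to\infty}\ \sum_{v\in S}
\frac{h_{D_v,v}(x_n)}{h_{D_v}(x_n)}\le2.$$
\end{theorem}

\noindent{\em Proof:} Fix a small $\eta>0$ and put $L=aF_s+H$. Expanding as
in Lemma \ref{volume} gives
$$\vol(L)=L^d=d\,a^{d-1}\mu_s\bigl(\rho_s(H)+O(1/a)\bigr).$$
For $0\le t\le1/\wt{D_v}$ the same lemma gives, uniformly in $s$ and $t$,
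$$\vol(L-tD_v)\ge d\,a^{d-1}\mu_s
\bigl(\rho_s(H)-t\rho_s(D_v)-O(1/a)\bigr).$$
By Lemma \ref{formula}, $\rho_s(H)$ is bounded away from $0$ for large $s$,
and $\rho_s(D_v)/\rho_s(H)\to\wt{D_v}$. Choose $a$ large and then $s$
large. For all $v$, and all $t$ in the above range, we obtain
\begin{equation}\label{linear}
\wt L<1+\eta,\qquad
\frac{\vol(L-tD_v)}{\vol(L)}>1-t\wt{D_v}-\eta.
\end{equation}
Volume is continuous, so we may add a small ample class to $L$ and keep
(\ref{linear}). Thus we may assume that $L$ is ample on a model carrying
all the $D_v$. Enlarge $K$ so that everything is defined over it, and
replace each $v$ by the places above it.

Let $N$ be large and divisible, and put $r=h^0(NL)$. For each $v$, choose a
basis of $H^0(NL)$ adapted to the filtration by the subspaces
$H^0(NL-jD_v)$. Let $E_{v,1},\dots,E_{v,r}$ be the divisors of its
elements. Their sum contains $D_v$ with multiplicity at least
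$$\sum_{j\ge1}h^0(NL-jD_v)\ge Nr\,\frac{1/2-2\eta}{\wt{D_v}}.$$
To see this inequality, note that the terms decrease with $j$, and compare
with a lower Riemann sum for the integral of (\ref{linear}) over
$[0,1/\wt{D_v}]$.

Apply the Subspace Theorem \cite[Theorem 7.2.2]{bg} in the embedding
defined by $NL$. It states that, outside finitely many hyperplanes,
$$\sum_{v\in S}\sum_{i=1}^rh_{E_{v,i},v}\le(r+1)\,h_{NL}+O(1).$$
The sequence is generic, so this applies to $x_n$ for large $n$. Dividing
by $Nr\,h_H(x_n)$ gives
$$(1/2-2\eta)\limsup_{n\to\infty}\sum_{v\in S}
\frac{h_{D_v,v}(x_n)}{h_{D_v}(x_n)}\le(1+1/r)(1+\eta).$$
Let $N\to\infty$ and then $\eta\to0$. $\Box$

\medskip
\noindent{\em Proof of theorem \ref{defect}:} Enlarging $S$ only increases
the sum. So assume that $S$ contains the archimedean places and that all
traces of $x$ are $S$-integers, as Lemma \ref{words} allows. Let $D_0=H$,
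and let $D_j=P(1/f_j)$ be the divisor of zeros of $f_j$. By
(\ref{dominant}) and (\ref{compare}), each $\wt{D_j}$ is positive.

We claim that, for large $s$, the closure of a general $C_{w_s}$ meets no
intersection $D_i\cap D_j$ with $i\ne j$. Over $\X$ itself the divisor
$D_0$ is absent, and a general fibre avoids the codimension two sets
$\{f_i=f_j=0\}$. It remains to consider the two ends. Since
$w_s\to\lambda$ and $\lambda$ is strict, the multicurves occurring in $f_j$
have distinct intersection numbers with $w_s$ for large $s$. So $f_j$ has a
pole at each end. This proves the claim.

Let $E$ be the exceptional divisor of the blow-up of $D_i\cap D_j$. It is
effective, with local heights $\min(h_{D_i,v},h_{D_j,v})$. By the claim and
Lemma \ref{formula}, $\wt E=0$. So each of these minima is $o(h_H(x_n))$.

Pass to a subsequence on which all the ratios $h_{D_j,v}(x_n)/h_H(x_n)$
converge. For each $v\in S$, at most one index $j\in\{0,\dots,k\}$ gives a
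non-zero limit. Take $D_v=D_j$ for that index, and $D_v=D_0$ if there is
none. Theorem \ref{roth} gives
$$\sum_{j=0}^k\ \lim_{n\to\infty}\ \sum_{v\in S}
\frac{h_{D_j,v}(x_n)}{h_{D_j}(x_n)}\le2.$$
The term $j=0$ equals $1$, because the points $x_n$ are $S$-integral. The
other terms are those in the statement. Every subsequence has a further
subsequence of this kind, so the theorem follows. $\Box$

\end{document}
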